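\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathbf{h}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Tilings of amenable groups from a greedy covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Downarowicz, Huczek and Zhang that every infinite countable amenable group has a congruent sequence of exact tilings with arbitrarily invariant shapes and topological entropy zero. The tilings and the entropy estimates both come from a greedy covering by heavily overlapping translates of a single F\o lner set. Beyond counting and compactness, the proof uses only Hall's marriage theorem. It also gives a free zero-entropy action on a zero-dimensional space.
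\end{abstract}

\section{Introduction}

This paper gives a new proof of the tiling theorem of T.~Downarowicz, D.~Huczek and G.~Zhang \cite[Theorem 5.2]{DHZ}. According to that theorem, an infinite countable amenable group can be partitioned into translates of finitely many finite shapes, as nearly invariant as one wishes, so that the partition has topological entropy zero. Moreover, such partitions can be arranged in a sequence in which each one refines the next. The full statement is Theorem~\ref{main} below.

D.~Ornstein and B.~Weiss \cite{OW} had constructed approximate tilings, called quasitilings, from F\o lner sets of many different scales. The proof in \cite{DHZ} first repeats their induction over scales with estimates in Banach density. It then makes the quasitiling disjoint, exact, congruent and determined by its successor, bounding the entropy after each change. Exactness takes a second quasitiling and two matching arguments, and the last entropy bound passes through the ergodic theorem and the variational principle.

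Later work has produced F\o lner tilings in more demanding settings, such as measure-preserving actions \cite{CJKMST} and F\o lner graphs with Property~A \cite{ET}, where topological entropy is not the concern. Recently E.~Glasner and C.~Liu \cite{GL} proved dynamical comparison for all zero-dimensional actions of countably infinite amenable groups, and deduced that the free ones are almost finite. This deep result gives zero-entropy tilings once a free zero-entropy action is available. In \cite{DHZ}, however, such an action is itself obtained from the tiling theorem.

\smallskip
Our proof rests on two observations. The first is that approximate disjointness is not needed. Go through the translates of one F\o lner set $F$, and keep a translate if at least a small fraction $\delta$ of it is still uncovered. This covers all but $\delta$ of the group, with average multiplicity at most $1/\delta$. The multiplicity is large, but it does not depend on $F$. So, for sufficiently invariant $F$, the boundaries of the chosen translates form a sparse set. Cutting along them and applying the marriage theorem once gives an exact tiling, with no induction over scales.

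The second observation is that entropy can be ignored during this construction. The tilings with given shapes form a subshift of finite type, and every nonempty subshift of finite type contains a point of entropy zero. This fact is due to S.~Barbieri \cite[Corollary 3.18]{Ba}, following A.~Quas and P.~Trow \cite{QT} for $\mathbb Z^d$ and J.~Frisch and O.~Tamuz \cite{FT} for finitely generated groups. The proofs in \cite{Ba} and \cite{FT} depend on the tilings or quasitilings of \cite{DHZ}. We prove the fact directly from the greedy covering, which lets us reverse the dependence. Congruence and the free action then follow quickly.

\smallskip
The theorems below are known; the contribution is the proof. Several of its ingredients are borrowed. The greedy selection is the basic step of \cite{OW}, used with a permitted overlap close to $1$ instead of close to $0$. Cutting along the boundaries of translates of one F\o lner set appears, with random translates, in \cite{BLPS}. Rewriting a region as a function of its boundary is the method of \cite{FT} and \cite{Ba}, where the regions are disjoint; to handle overlaps we use the standard device of working through the classes of a proper coloring. Absorbing leftover points by a matching, merging tiles according to their centers, and the master partitions in Proposition~\ref{determ} all come from \cite{DHZ}.

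\section{Preliminaries}

\subsection{F\o lner sets and matchings}

We fix an infinite countable amenable group $G$, with unity $e$, and a \emph{F\o lner sequence} $(F_n)$. Thus the $F_n$ are nonempty finite subsets of $G$ with $|gF_n\sd F_n|=o(|F_n|)$ for each $g\in G$. As $G$ is infinite, $|F_n|\to\infty$.

\begin{defn}
Let $K,T\subset G$ be finite and nonempty. The set $T$ is \emph{$(K,\eps)$-invariant} if $|KT\sd T|<\eps|T|$. Its \emph{$K$-core} and \emph{$K$-boundary} are
\[
T_K=\{g\in T: Kg\subset T\},\qquad
\partial_KT=\{g\in G: Kg\text{ meets both }T\text{ and }G\setminus T\}.
\]
\end{defn}

Since $|KT|\ge|T|$ and $KT\setminus T\subset K(T\setminus T_K)$, a set with a large core is nearly invariant:
\begin{equation}\label{core}
|KT\sd T|\le 2|KT\setminus T|\le 2|K|\,|T\setminus T_K|.
\end{equation}

A \emph{window} is a set $W=F_ng$ with $g\in G$. The symbol $o(\cdot)$ refers to $n\to\infty$, uniformly in $g$. For fixed $K$, the F\o lner condition gives
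\begin{equation}\label{folner}
|KW\sd W|+|W\setminus W_K|+|\partial_KW|=o(|W|),
\end{equation}
because all three sets lie in the union of the sets $aW\sd bW$ with $a,b\in K\cup K^{-1}\cup\{e\}$.

We use the marriage theorem in the following form \cite{H}. \emph{If $(A_b)_{b\in B}$ is a family of finite sets such that $|\bigcup_{b\in B'}A_b|\ge|B'|$ for every finite $B'\subset B$, then there is an injection $\phi$ on $B$ with $\phi(b)\in A_b$ for all $b$.}

\begin{lem}\label{match}
Let $A,B\subset G$, and let $V\subset G$ be finite and nonempty. If $|B\cap Vg|\le|A\cap Vg|$ for all $g\in G$, then there is an injection $\phi:B\to A$ with $\phi(b)\in VV^{-1}b$ for all $b\in B$.
\end{lem}

\begin{proof}
A point $u$ lies in $Vg$ for exactly $|V|$ elements $g$, namely those of $V^{-1}u$. Hence, for finite $B'\subset B$,
\[
|V|\,|B'|\le\sum_{g\in V^{-1}B'}|B\cap Vg|\le\sum_{g\in V^{-1}B'}|A\cap Vg|\le|V|\,|A\cap VV^{-1}B'|.
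\]
Apply the marriage theorem to the sets $A_b=A\cap VV^{-1}b$.
\end{proof}

\subsection{Subshifts and entropy}

For a finite alphabet $\Lambda$, the group acts on $\Lambda^G$ by $(gx)(u)=x(ug)$. A \emph{subshift} is a closed invariant set $X\subset\Lambda^G$. It is \emph{of finite type} if there are a nonempty finite $L\subset G$ and a set of \emph{allowed} blocks in $\Lambda^L$ such that $x\in X$ exactly when $(gx)|_L$ is allowed for every $g$. The intersection of two subshifts of finite type is of finite type.

Let $N(X,F)$ be the number of blocks $x|_F$ with $x\in X$. The \emph{topological entropy} of a nonempty subshift is
\[
\h(X)=\limsup_{n\to\infty}\frac{\log N(X,F_n)}{|F_n|},
\]
with natural logarithms. (The limit is known to exist, but we will not need this.) For a point $x$, the quantities $N(x,F)$ and $\h(x)$ are those of its orbit closure. Thus $N(x,F)$ counts the blocks $(gx)|_F$, $g\in G$, which we say \emph{occur} in $x$.

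We say that $y$ is obtained from $x$ and $x'$ by a \emph{local rule} if, for some finite $R$, the symbol $y(g)$ is a fixed function of $(gx)|_R$ and $(gx')|_R$. The three alphabets may differ. In this case
\begin{equation}\label{local}
\h(y)\le\h(x)+\h(x').
\end{equation}
Indeed, $N(y,F_n)\le N(x,RF_n)\,N(x',RF_n)$, and $RF_n$ has only $o(|F_n|)$ points outside $F_n$. Likewise, $\h(y)\le\h(x)$ if the rule uses $x$ alone.

\section{Tilings and coverings}

\begin{defn}
A \emph{tiling} $\CT$ is a partition of $G$ into finite \emph{tiles} $T$, each with a chosen \emph{center} $c\in T$, such that there are only finitely many \emph{shapes} $Tc^{-1}$. A sequence of tilings $(\CT_k)$ is \emph{congruent} if every tile of $\CT_{k+1}$ is a union of tiles of $\CT_k$.
\end{defn}

Let $\CS$ be a finite family of finite sets containing $e$. We identify a tiling whose shapes belong to $\CS$ with the point $x\in(\CS\cup\{0\})^G$ that has $x(c)=S$ at the center $c$ of each tile $Sc$, and $0$ elsewhere. The \emph{entropy} $\h(\CT)$ of the tiling is $\h(x)$. These notions agree with those of \cite{DHZ}.

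The set $\Omega(\CS)$ of all tilings with shapes in $\CS$ is a subshift of finite type. Indeed, $x$ is a tiling exactly when, for every $g$, there is a unique $c$ with $x(c)\ne0$ and $g\in x(c)c$. This is a condition on the block $(gx)|_{D^{-1}}$, where $D=\bigcup\CS$.

The next lemma takes the place of the quasitiling theorem.

\begin{lem}\label{cover}
Let $F\subset G$ be finite and nonempty, and let $0<\delta<1$. There is a set $C\subset G$ such that, for every finite $V\subset G$,
\[
|C\cap V|\le\frac{|FV|}{\delta|F|}\qquad\text{and}\qquad|V\setminus FC|\le\delta|F^{-1}V|.
\]
\end{lem}

\begin{proof}
Enumerate $G$ and examine its elements in turn. Put $c$ into $C$ if $Fc$ has at least $\delta|F|$ \emph{new} points, that is, points lying in no $Fc'$ with $c'$ accepted earlier. The sets of new points of the elements of $C\cap V$ are disjoint subsets of $FV$. This gives the first inequality.

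Whether $g$ was accepted or not, $|Fg\setminus FC|\le\delta|F|$. Sum this over $g\in F^{-1}V$. Each point of $V\setminus FC$ is counted $|F|$ times, which gives the second inequality.
\end{proof}

As a first consequence, entropy can be bounded by looking at a single finite set.

\begin{lem}\label{onewindow}
For every nonempty subshift $X\subset\Lambda^G$, nonempty finite $F\subset G$ and $0<\delta<1$,
\[
\h(X)\le\frac{\log N(X,F)}{\delta|F|}+\delta\log|\Lambda|.
\]
\end{lem}

\begin{proof}
Take $C$ from Lemma~\ref{cover}. For $x\in X$, the block $x|_{F_n}$ is determined by the blocks $(cx)|_F$ with $c\in C\cap F^{-1}F_n$ and by the symbols on $F_n\setminus FC$. By Lemma~\ref{cover} and \eqref{folner}, these are at most $(1+o(1))|F_n|/(\delta|F|)$ blocks and $(\delta+o(1))|F_n|$ symbols.
\end{proof}

\section{Construction of an exact tiling}

In this section we tile $G$ by sets with large cores, paying no attention to entropy. We cut $G$ along the translates given by Lemma~\ref{cover}, and distribute the points of the bad pieces among the good ones.

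\begin{thm}\label{exact}
For every nonempty finite $K\subset G$ and $0<\eta<1$, there is a tiling all of whose tiles satisfy $|T\setminus T_K|\le3\eta|T|$.
\end{thm}

\begin{proof}
Enlarging $K$, we may assume that $e\in K$ and $|K|\ge1/\eta$. Put $\delta=\eta^2/4$, choose a F\o lner set $F$ with $|\partial_KF|\le\delta^2|F|$, and take $C$ from Lemma~\ref{cover}.

Partition $G$ into \emph{pieces} as follows. Two points of $FC$ are in the same piece if they lie in $Fc$ for exactly the same elements $c\in C$. Each point outside $FC$ is a piece by itself. The piece containing $g$ is then a subset of $FF^{-1}g$. Let
\[
Z=(G\setminus FC)\cup(\partial_KF)C.
\]
If $g\notin Z$, then $g\in FC$, and each $Fc$ with $c\in C$ either contains $Kg$ or misses it. So $Kg$ lies in the piece containing $g$. By Lemma~\ref{cover} and \eqref{folner}, every window $W$ satisfies
\begin{equation}\label{sparse}
|Z\cap W|\le|W\setminus FC|+\sum_{f\in\partial_KF}|C\cap f^{-1}W|
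\le\Bigl(\delta+\frac{|\partial_KF|}{\delta|F|}+o(1)\Bigr)|W|\le(2\delta+o(1))|W|.
\end{equation}

Call a piece $P$ \emph{good} if $|P\cap Z|\le\eta|P|$, and \emph{bad} otherwise. A good piece has a point outside $Z$, so $|P|\ge|K|\ge1/\eta$. In each good piece mark $\lceil\eta|P|\rceil\le2\eta|P|$ points. Let $A$ be the set of marked points, and let $B$ be the union of the bad pieces.

The pieces contained in a window $W$ cover its $FF^{-1}$-core, hence all but $o(|W|)$ of its points. By \eqref{sparse}, the bad ones among them have total size at most $|Z\cap W|/\eta\le(\eta/2+o(1))|W|$. Therefore
\[
|B\cap W|\le\bigl(\tfrac\eta2+o(1)\bigr)|W|,\qquad
|A\cap W|\ge\eta\bigl(1-\tfrac\eta2-o(1)\bigr)|W|.
\]
Since $1-\eta/2>1/2$, Lemma~\ref{match} applies with $V=F_n$ for some large $n$. Let $\phi:B\to A$ be the resulting injection.

For each good piece $P$, put $T=P\cup\{b\in B:\phi(b)\in P\}$, and take any $c\in P$ as its center. These sets partition $G$. They have finitely many shapes, because $T\subset VV^{-1}FF^{-1}c$. Finally, $P\setminus Z\subset T_K$, so
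\[
|T\setminus T_K|\le|P\cap Z|+|P\cap A|\le3\eta|P|\le3\eta|T|.\qedhere
\]
\end{proof}

\section{Congruent tilings with entropy zero}

In this section we find a point of small entropy, and then one of entropy zero, in any nonempty subshift of finite type. No tilings are used for this. Applying the result to $\Omega(\CS)$ will give the main theorem.

\begin{lem}\label{small}
For every $\eps>0$, every nonempty subshift of finite type $X\subset\Lambda^G$ contains a point $x$ with $\h(x)<\eps$.
\end{lem}

\begin{proof}
Let $X$ be defined by allowed blocks in $\Lambda^L$. Fix $0<\delta<1$ with $\delta\log|\Lambda|<\eps$. Let $F$ be a F\o lner set, to be specified at the end, and take $C$ from Lemma~\ref{cover}. Put
\[
F^+=LL^{-1}F,\qquad E=F^+\setminus F,\qquad q=|F^+|^2.
\]
For each block $p\in\Lambda^E$ that extends to a point of $X$, fix one such extension $y_p\in X$. A set $F^+c$ meets $F^+c'$ for fewer than $q$ elements $c'\ne c$. We can therefore color $C$ greedily with the colors $1,\dots,q$ so that distinct elements $c$ of the same color have disjoint sets $F^+c$.

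Start with any $x\in X$ and modify it in $q$ rounds. In round $i$, simultaneously for all $c\in C$ of color $i$, read the current block $p(c)=(cx)|_E$ and overwrite $x$ on $Fc$ by
\[
x(fc):=y_{p(c)}(f)\qquad(f\in F).
\]
After the round, $x$ agrees on each of these sets $F^+c$ with a shift of $y_{p(c)}$. Any set $Lg$ either misses all the overwritten sets $Fc$, or meets one of them and then lies in the corresponding $F^+c$. In both cases it carries an allowed block, so $x$ stays in $X$.

From now on $x$ denotes the final point. \emph{Label} each $c\in C$ by its color and the block $p(c)$. There are at most $M=q|\Lambda|^{|E|}$ labels. At a point $u\in FC$, the last symbol written was
\[
x(u)=y_{p(c)}(uc^{-1}),
\]
where $c$ is the element of highest color in $C\cap F^{-1}u$. Hence, by a rule independent of $g$, the block $(gx)|_{F_n}$ is determined by
\begin{enumerate}
\item[(i)] the set $Cg^{-1}\cap F^{-1}F_n$, with each element $cg^{-1}$ carrying the label of $c$;
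\item[(ii)] the symbols of $gx$ on $F_n\setminus FCg^{-1}$, a set which is determined by (i).
\end{enumerate}
Put $v=|F^{-1}F_n|$ and $m=|FF^{-1}F_n|/(\delta|F|)$. By Lemma~\ref{cover}, the set in (i) has at most $m$ elements, and the set in (ii) has at most $\delta v$. The number of possibilities for (i) is thus at most
\[
\sum_{j\le m}\binom vjM^j\le(M|F|)^m\sum_{j=0}^v\binom vj|F|^{-j}=(M|F|)^m\Bigl(1+\frac1{|F|}\Bigr)^v,
\]
and each leaves at most $|\Lambda|^{\delta v}$ possibilities for (ii). Letting $n\to\infty$ and using \eqref{folner}, we get
\[
\h(x)\le\frac{3\log|F^+|+|E|\log|\Lambda|}{\delta|F|}+\frac1{|F|}+\delta\log|\Lambda|.
\]
As $F$ runs along the F\o lner sequence, $|F|\to\infty$ and $|E|/|F|\to0$, so the first two terms tend to zero. Thus $\h(x)<\eps$ for a suitable $F$.
\end{proof}

\begin{thm}\label{sft}
Every nonempty subshift of finite type $X\subset\Lambda^G$ contains a nonempty subshift of entropy zero.
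\end{thm}

\begin{proof}
We define nonempty subshifts of finite type $X=X_0\supset X_1\supset\cdots$. Given $X_{j-1}$, Lemma~\ref{small} provides a point $x\in X_{j-1}$ and a F\o lner set $F$ with $\log N(x,F)<4^{-j}|F|$. Let $X_j$ consist of the points $y\in X_{j-1}$ such that every block $(gy)|_F$ occurs in $x$. This is a subshift of finite type containing $x$. Lemma~\ref{onewindow}, with $\delta=2^{-j}$, gives $\h(X_j)\le2^{-j}(1+\log|\Lambda|)$. The subshift $\bigcap_jX_j$ is nonempty by compactness, and its entropy is zero.
\end{proof}

We can now prove the main theorem.

\begin{thm}[Downarowicz, Huczek and Zhang]\label{main}
Let $G$ be an infinite countable amenable group. For each $k\ge1$, let $K_k\subset G$ be finite and nonempty, and let $\eps_k>0$. Then $G$ has a congruent sequence of tilings $(\CT_k)$ such that, for every $k$, the shapes of $\CT_k$ are $(K_k,\eps_k)$-invariant and $\h(\CT_k)=0$.
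\end{thm}

\begin{proof}
The tiling by singletons has entropy zero. By \eqref{core} and induction, it is therefore enough to prove the following.
\begin{itemize}
\item[$(*)$] Let $\CT$ be a tiling of entropy zero, let $K\ni e$ be finite, and let $\eps>0$. There is a tiling $\CT'$ of entropy zero whose tiles $T'$ are unions of tiles of $\CT$ and satisfy $|T'\setminus T'_K|\le\eps|T'|$.
\end{itemize}
Let $D$ be the union of the shapes of $\CT$, put $L=D\cup D^{-1}K$, and choose $0<\gamma<1$ with $|D|\gamma/(1-\gamma)\le\eps$. By Theorem~\ref{exact}, there is a finite family $\CS$ of shapes with $\Omega(\CS)\ne\emptyset$ and $|S\setminus S_L|\le\gamma|S|$ for all $S\in\CS$. By Theorem~\ref{sft}, some tiling $\CT^*\in\Omega(\CS)$ has entropy zero.

For each tile $Q$ of $\CT^*$, let $T'$ be the union of the tiles of $\CT$ whose centers lie in $Q$. The tile of $\CT$ containing a point $u$ has its center in $D^{-1}u$. Hence $Q_L\subset T'_K$. In particular the sets $T'$ are nonempty, and they partition $G$. Also $T'\subset DQ$, $DQ_L\subset Q$ and $e\in D$, so $T'\setminus Q_L\subset D(Q\setminus Q_L)$. Consequently
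\[
|T'\setminus T'_K|\le|D|\gamma|Q|\le\eps|Q_L|\le\eps|T'|.
\]

For each $S\in\CS$ fix $a_S\in S_L$. If $Q=Sc$, give $T'$ the center $a_Sc\in Q_L\subset T'$. Its shape is then a subset of $DSa_S^{-1}$, so we have a tiling $\CT'$. The symbol of $\CT'$ at $g$ can be read from the symbols of $\CT$ and $\CT^*$ on $Rg$, where $R=\bigcup_{S\in\CS}Sa_S^{-1}$. This is a local rule, so $\h(\CT')=0$ by \eqref{local}.
\end{proof}

The main proof is now complete. The construction in \cite{DHZ} has one more feature, which is not part of the statement of their theorem: each tiling is a factor of the next. For completeness we recover it too, using their master partitions.

\begin{prop}\label{determ}
In Theorem~\ref{main} one may also require that all tiles of $\CT_{k+1}$ of the same shape be subdivided in the same way by $\CT_k$, so that $\CT_k$ is obtained from $\CT_{k+1}$ by a local rule.
\end{prop}

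\begin{proof}
Run the induction above. Write $x_k$ for the $k$th tiling, $\CS_k$ for the set of shapes occurring in it, and $\Lambda_k=\CS_k\cup\{0\}$. Once $x_k$ is built, choose $0<\delta<1$ and then a F\o lner set $F$ such that
\[
\delta\log|\Lambda_k|<\frac1k,\qquad\frac{\log(N(x_k,F)+1)}{\delta|F|}<\frac1k.
\]
By $(*)$, we may require in addition that $|S\setminus S_F|\le\delta|S|/|F|$ for all $S\in\CS_{k+1}$. For each such $S$, fix one tile of $x_{k+1}$ of shape $S$, together with its subdivision by $x_k$, centers included. Copying this subdivision into every tile of shape $S$ defines a local rule $\pi_k:\Omega(\CS_{k+1})\to\Omega(\CS_k)$.

Let $y=\pi_k(z)$. Call $c\in G$ \emph{exceptional} if it lies outside the $F$-core of its tile in $z$. If $c$ is not exceptional, then $(cy)|_F$ occurs in $x_k$. The tiles of $z$ meeting $F^{-1}F_n$ lie in $DD^{-1}F^{-1}F_n$, where $D=\bigcup\CS_{k+1}$. So $F^{-1}F_n$ has at most $(\delta+o(1))|F_n|/|F|$ exceptional points, uniformly in $z$. Repeat the count in Lemma~\ref{onewindow}, but at each exceptional $c$ record a special mark in place of a block, and list the symbols on $Fc$ individually. This gives
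\[
\h\bigl(\pi_k(\Omega(\CS_{k+1}))\bigr)\le\frac{\log(N(x_k,F)+1)}{\delta|F|}+2\delta\log|\Lambda_k|<\frac3k.
\]
By compactness there are tilings $z_k\in\Omega(\CS_k)$ with $z_k=\pi_k(z_{k+1})$ for all $k$. They are as required, since $\h(z_k)\le\h(z_j)<3/j$ for all $j\ge k$.
\end{proof}

\section{A free action with entropy zero}

The application in \cite[Theorem 6.1]{DHZ} follows from Theorem~\ref{sft} alone. Elements of finite and infinite order need not be treated separately.

\begin{thm}
Every infinite countable amenable group has a free action with topological entropy zero on a compact metrizable zero-dimensional space.
\end{thm}

\begin{proof}
Let $g\ne e$. The graph on $G$ with edges $\{u,gu\}$ has no loops and has degree at most $2$, so it has a proper $3$-coloring. Hence
\[
X_g=\{x\in\{0,1,2\}^G: x(gu)\ne x(u)\text{ for all }u\in G\}
\]
is a nonempty subshift of finite type. None of its points is fixed by $g$, since $(gx)(e)=x(g)\ne x(e)$. By Theorem~\ref{sft}, it contains a nonempty subshift $Y_g$ of entropy zero.

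The product $\prod_{g\ne e}Y_g$ is compact, metrizable and zero-dimensional, and $G$ acts freely on it. Every open cover of this product is refined by one depending on finitely many factors. Finite products of zero-entropy subshifts have entropy zero, and therefore so does the whole product.
\end{proof}

\begin{thebibliography}{CJKMST}

\bibitem[Ba]{Ba}
Sebasti\'an Barbieri, On the entropies of subshifts of finite type on countable amenable groups, Groups Geom. Dyn. 15, 607--638 (2021). arXiv:1905.10015.

\bibitem[BLPS]{BLPS}
Itai Benjamini, Russell Lyons, Yuval Peres and Oded Schramm, Group-invariant percolation on graphs, Geom. Funct. Anal. 9, 29--66 (1999).

\bibitem[CJKMST]{CJKMST}
Clinton Conley, Steve Jackson, David Kerr, Andrew Marks, Brandon Seward and Robin Tucker-Drob, F\o lner tilings for actions of amenable groups, Math. Ann. 371, 663--683 (2018).

\bibitem[DHZ]{DHZ}
Tomasz Downarowicz, Dawid Huczek and Guohua Zhang, Tilings of amenable groups, J. Reine Angew. Math. 747, 277--298 (2019). arXiv:1502.02413.

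\bibitem[ET]{ET}
G\'abor Elek and \'Ad\'am Tim\'ar, Strong almost finiteness, arXiv:2308.14554.

\bibitem[FT]{FT}
Joshua Frisch and Omer Tamuz, Symbolic dynamics on amenable groups: the entropy of generic shifts, Ergodic Theory Dynam. Systems 37, 1187--1210 (2017). arXiv:1503.06251.

\bibitem[GL]{GL}
Eli Glasner and Chunlin Liu, Comparison and almost finiteness for actions of amenable groups, arXiv:2609.23702.

\bibitem[H]{H}
Marshall Hall, Jr., Distinct representatives of subsets, Bull. Amer. Math. Soc. 54, 922--926 (1948).

\bibitem[OW]{OW}
Donald S. Ornstein and Benjamin Weiss, Entropy and isomorphism theorems for actions of amenable groups, J. Analyse Math. 48, 1--141 (1987).

\bibitem[QT]{QT}
Anthony Quas and Paul Trow, Subshifts of multi-dimensional shifts of finite type, Ergodic Theory Dynam. Systems 20, 859--874 (2000).

\end{thebibliography}

\end{document}
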